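\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bU}{{\mathbf U}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\inv}{^{-1}}
\newcommand{\wh}{\widehat}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

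\title{Random bicyclic units, finite simple groups and free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A folklore conjecture says that two generic bicyclic units of an integral group ring $\Z G$ generate a free group. We
prove it, up to a cube, for the non-abelian finite simple groups: if $\alpha$ and $\beta$ are random bicyclic units, then
$\GEN{\alpha,\beta^3}$ is free of rank two with probability tending to $1$ as $|G|\to\infty$. For the alternating groups
and for $\PSL_2(p)$ we prove this without the cube. The exponent comes from a dichotomy that holds for every group and
all bicyclic units: either $\GEN{\alpha,\beta}$ is nilpotent or $\GEN{\alpha,\beta^3}$ is free of rank two. We also show
that the probabilistic statement fails, for every exponent, in a family of metabelian groups.
\end{abstract}

\section{Introduction}

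Two elements of a group form a {\em free pair} if they generate a free group of rank two. Hartley and Pickel \cite{HP}
showed that the unit group of the integral group ring $\Z G$ of a finite group $G$ contains a free pair unless it is
abelian or finite. The main source of explicit free pairs is the family of {\em bicyclic units}, which come in two {\em
types}:
    $$\beta_{x,g}=1+(1-g)x\wh g \qquad\mbox{and}\qquad \gamma_{x,g}=1+\wh g x(1-g).$$
Here $x,g\in G$, the order $|g|$ is finite, and $\wh g$ is the sum of the elements of $\GEN{g}$. Each of these units is
of the form $1+a$ with $a^2=0$.

Marciniak and Sehgal \cite{MS} proved that a non-trivial bicyclic unit and its image under the classical involution form
a free pair. Gon\c{c}alves and del R\'{\i}o \cite{GR} found free companions of both types. Arbitrary pairs of bicyclic
units have been studied in dihedral groups and in some other special groups \cite{DJR,JRR}; see the survey \cite{GR2}.
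Salwa \cite{S} showed that if $a^2=b^2=0$ and $ab$ is not nilpotent, then suitable powers of $1+a$ and $1+b$ form a free
pair. Powers are sometimes needed, already in $\Z S_3$ and $\Z S_4$ \cite[Section 5]{GR}. Gon\c{c}alves and del R\'{\i}o
asked whether one exponent serves for all finite groups and all such pairs of bicyclic units of the same type
\cite[Question 5.4]{GR}. Our first result shows that it does, and in greater generality.

\begin{theorem}\label{Cube}
Let $G$ be any group and let $\alpha=1+a$ and $\beta=1+b$, where $a,b\in\Z G$ and $a^2=b^2=0$. If $ab$ is nilpotent then
$\GEN{\alpha,\beta}$ is nilpotent. Otherwise $(\alpha^i,\beta^j)$ is a free pair whenever $|ij|\ge3$.
\end{theorem}

Our main subject is the conjecture that two generic bicyclic units form a free pair. According to Janssens, Temmerman and
Thilmany \cite{JTT}, it has circulated for about three decades without a precise meaning being given to ``generic''. They
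prove a variant in which one unit is replaced by a shifted bicyclic unit, which has finite order, and the other ranges
over a dense subset of the {\em group generated} by the bicyclic units.

We study the bicyclic units themselves, and we interpret ``generic'' by counting. A {\em random bicyclic unit} of a given
type is $\beta_{x,g}$, or $\gamma_{x,g}$, with $(x,g)$ uniformly distributed in $G\times G$. In the next two theorems
$\alpha$ and $\beta$ are independent random bicyclic units of $\Z G$, whose types may be equal or different.

\begin{theorem}\label{Simple}
Let $G$ be a non-abelian finite simple group. With probability tending to $1$ as $|G|\to\infty$, all the pairs
$(\alpha^i,\beta^j)$ with $|ij|\ge3$ are free. In particular, so are $(\alpha,\beta^3)$ and $(\alpha^2,\beta^2)$.
\end{theorem}

The same then holds for every finite group with a large non-abelian simple quotient (Corollary~\ref{Quotient}). For the
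following groups we prove the conjecture with no exponent at all.

\begin{theorem}\label{NoPower}
Let $G$ be $S_n$, $A_n$, or $\PSL_2(p)$ with $p$ prime. Then $(\alpha,\beta)$ is a free pair with probability tending to
$1$ as $|G|\to\infty$.
\end{theorem}

When the non-abelian finite simple groups are listed by order, the groups $\PSL_2(p)$ have density one, so
Theorem~\ref{NoPower} covers almost all of them. For the other groups of Lie type we have not been able to remove the
exponent. Some hypothesis on $G$ is necessary: in Example~\ref{Affine} two random bicyclic units of the same type are
almost always non-trivial and almost always commute.

Theorem~\ref{Cube} is proved in Section~\ref{SecCube}. In Section~\ref{SecBal} we use it to reduce Theorem~\ref{Simple}
to showing that two explicit multisets in $G$ are distributed differently among the conjugacy classes. In bounded rank we
separate the multisets by a formal analogue of the Mahler measure, which works in every characteristic
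(Section~\ref{SecBounded}). In large rank we use the character bounds of Guralnick, Larsen and Tiep to find a class that
meets only one of them (Section~\ref{SecLarge}). Section~\ref{SecProofs} completes the proofs, and Section~\ref{SecEx}
contains examples and questions.

\section{Proof of Theorem~\ref{Cube}}\label{SecCube}

A complex number $z$ is {\em free} if $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$ form a free pair. Chang, Jennings and Ree \cite{CJR} proved
that $z$ is free if $|z|$, $|z-2|$ and $|z+2|$ are all at least $2$. Thus a non-free number satisfies $|z|<4$ and
$|{\rm Im}\,z|<2$. By \cite[Theorem 1.1]{GR}, if $a^2=b^2=0$ in $\Z G$, then $(1+a,1+b)$ is a free pair exactly when $ab$
is transcendental over $\Q$ or has a free eigenvalue. Here the {\em eigenvalues} of an algebraic element are the complex
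roots of its minimal polynomial. These two results give the following.

\begin{lemma}\label{Crit}
Let $a,b\in\Z G$ with $a^2=b^2=0$. If $(1+a,1+b)$ is not a free pair, then $ab$ is algebraic over $\Q$ and each of its
eigenvalues $\lambda$ satisfies $|\lambda|<4$ and $|{\rm Im}\,\lambda|<2$.
\end{lemma}

Let $T(z)$ denote the coefficient of $1$ in $z\in\C G$. The trace $T$ vanishes on nilpotent elements. By theorems of
Kaplansky and Zalesskii, it takes positive rational values on non-zero idempotents \cite[Chapter 2]{P}. For finite $G$
both facts follow from the regular representation.

\medskip
{\em Now we prove Theorem~\ref{Cube}.} If $t=ab$ is nilpotent, then all sufficiently long products of $a$'s and $b$'s
vanish, and so $\GEN{\alpha,\beta}$ is nilpotent. Suppose that $t$ is not nilpotent, that $|ij|\ge3$, and that
$(\alpha^i,\beta^j)=(1+ia,1+jb)$ is not a free pair. By Lemma~\ref{Crit}, $t$ is algebraic. The set $\Lambda$ of its
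non-zero eigenvalues is not empty, and
\begin{equation}\label{Small}
|\lambda|<\tfrac43 \quad\mbox{and}\quad |{\rm Im}\,\lambda|<\tfrac23 \qquad (\lambda\in\Lambda).
\end{equation}
The elements of the finite dimensional algebra $\Q[t]$ are supported on a common finite subset of $G$. Hence $\Z[t]$ is a
finitely generated abelian group, and the eigenvalues of $t$ are algebraic integers.

Let $e_\lambda\in\overline{\Q}[t]$ be the primitive idempotent for which $(t-\lambda)e_\lambda$ is nilpotent, and let
$m_\lambda=T(e_\lambda)$. The $m_\lambda$ are positive rational numbers, and therefore they are constant on Galois
orbits. Put $e=\sum_{\lambda\in\Lambda}e_\lambda$ and $m=T(e)>0$. Let $f$ be the inverse of $te$ in $\C[t]e$, and let
$e'=bfa$. Then $e'$ is an idempotent, $T(e')=T(e)$, and $ee'=e'e=0$ because $a^2=b^2=0$. So $1-e-e'$ is an idempotent,
which gives $m\le\frac12$.

By (\ref{Small}), the integer $T(t^2)=\sum_{\lambda\in\Lambda}m_\lambda\lambda^2$ has absolute value less than $\frac89$.
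Thus it is $0$. On the other hand $\sum_{\lambda\in\Lambda}m_\lambda\log|\lambda|\ge0$, because the product of each
Galois orbit is a non-zero integer. Using $|\lambda|^2\ge1+2\log|\lambda|$ we obtain
    $$m\le\sum_{\lambda\in\Lambda}m_\lambda|\lambda|^2
    =\sum_{\lambda\in\Lambda}m_\lambda\left(|\lambda|^2-{\rm Re}\,\lambda^2\right)
    =2\sum_{\lambda\in\Lambda}m_\lambda({\rm Im}\,\lambda)^2<\frac89\,m.$$
This contradiction proves Theorem~\ref{Cube}.

\section{Bicyclic units and conjugacy classes}\label{SecBal}

From now on $G$ is finite, and ``with high probability'' means with probability tending to $1$ along the family of groups
under discussion.

The classical involution maps $\beta_{x,g}$ to $\gamma_{x\inv,g\inv}$ and preserves free pairs. We may therefore assume
that $\alpha=1+a$ and $\beta=1+b$, where $g,h,x,y$ are independent uniform elements of $G$ and
    $$a=(1-g)x\wh g,\qquad
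    b=\begin{cases}(1-h)y\wh h&\mbox{in Case S (same type)},\\ \wh hy(1-h)&\mbox{in Case D (different types)}.\end{cases}$$
Every character of $G$ takes the same value on $ab$ as on $\wh g\,b\,(1-g)x=W_0-W_1-W_2+W_3$, where
\begin{equation}\label{W}
\begin{array}{lllll}
\mbox{Case S:}& W_0=\wh gy\wh hx,& W_1=\wh ghy\wh hx,& W_2=\wh gy\wh hgx,& W_3=\wh ghy\wh hgx;\\[2pt]
\mbox{Case D:}& W_0=\wh g\wh hyx,& W_1=\wh g\wh hyhx,& W_2=\wh g\wh hygx,& W_3=\wh g\wh hyhgx.
\end{array}
\end{equation}
Each $W_i$ is a sum of $N=|g|\,|h|$ elements of $G$, possibly with repetitions.

For a conjugacy class $C$ and $z\in\C G$, let $\varepsilon_C(z)$ be the sum of the coefficients of $z$ on $C$. Then
\begin{equation}\label{PA}
\varepsilon_C(z)=\frac{|C|}{|G|}\sum_{\chi}\overline{\chi(C)}\,\chi(z),
\end{equation}
where, here and below, $\chi$ runs over the irreducible complex characters of $G$. We call the quadruple $(g,h,x,y)$ {\em
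balanced} if $\varepsilon_C(W_0+W_3)=\varepsilon_C(W_1+W_2)$ for every $C$.

\begin{lemma}\label{Balanced}
If $(g,h,x,y)$ is not balanced, then $(\alpha^i,\beta^j)$ is a free pair whenever $|ij|\ge3$.
\end{lemma}

\begin{proof}
By (\ref{PA}), $\chi(ab)\ne0$ for some $\chi$. So $ab$ is not nilpotent, and Theorem~\ref{Cube} applies.
\end{proof}

\section{Groups of Lie type of bounded rank}\label{SecBounded}

Fix an irreducible root system of rank $r$. Let $\bG$ be the corresponding adjoint Chevalley group over $\Z$, and let
$\bS$ be a split maximal torus. A finite simple group of Lie type in characteristic $p$ with ambient algebraic group
$\bG$ is a subgroup of $\bG(\overline{\F}_p)$. This includes the twisted groups and those of Suzuki and Ree.

\begin{proposition}\label{Bounded}
For these finite simple groups $G$, the proportion of balanced quadruples tends to $0$ as $|G|\to\infty$.
\end{proposition}

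We shall show that the balanced quadruples satisfy a polynomial equation of bounded degree. The number of terms of $W_i$
is unbounded, so we need an average over a finite subgroup of a torus that does not depend on the subgroup. We obtain it
from a product expansion like the one used to define big Witt vectors.

Let $\mathbf A$ be a split torus with character group $M$, written multiplicatively, and let $R$ be a commutative ring.
By induction on $j$, every $F\in1+Z\,R[M][[Z]]$ has a unique expansion
    $$F=\prod_{j\ge1}\prod_{\xi\in M}\left(1-c_{j,\xi}\,\xi Z^j\right),\qquad c_{j,\xi}\in R,$$
with finitely many non-zero $c_{j,\xi}$ for each $j$. The {\em mean} of $F$ is
    $$\M(F)=\prod_{j\ge1}\left(1-c_{j,1}Z^j\right)\in1+Z\,R[[Z]].$$
The expansion and the mean commute with ring homomorphisms $R\to R'$.

If $R=K$ is an algebraically closed field, we regard $F$ as a function $F(s)$ on $\mathbf A(K)$, and we also write
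$\M_sF(s)$ for its mean. By uniqueness, the mean is unchanged when $F$ is composed with a translation or with a
surjective homomorphism of tori. Moreover, a constant function is equal to its mean.

\begin{lemma}\label{Mean}
Let $R=K$, let $H$ be a finite subgroup of $\mathbf A(K)$ and let $k\ge1$. Assume that $\xi|_H$ has order at least $k$
whenever $\xi\ne1$ and $c_{j,\xi}\ne0$ for some $j<k$. Then
    $$\prod_{s\in H}F(s)\equiv\M(F)^{|H|}\pmod{Z^k}.$$
\end{lemma}

\begin{proof}
If $\xi|_H$ has order $l$, then $\prod_{s\in H}(1-c\,\xi(s)Z^j)=(1-c^lZ^{jl})^{|H|/l}$.
\end{proof}

For $z\in\bG$ put $f(z)=\det(1-Z\,{\rm Ad}\,z)$. This is a polynomial in $Z$ of degree $\dim\bG$, and it depends only on
the conjugacy class of $z$. Let $\bX=\bG^4\times\bS^2$, and let $R$ be its coordinate ring over $\Z$. Define
$\pi:\bX\to\bG^4$ by
    $$\pi(u,v,x,y,s_0,t_0)=(g,h,x,y),\qquad g=us_0u\inv,\quad h=vt_0v\inv.$$
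For $(s,t)\in\bS^2$, let $w_i(s,t)\in\bG$ be obtained from the formula (\ref{W}) for $W_i$ on replacing $\wh g$ by
$usu\inv$ and $\wh h$ by $vtv\inv$. If $s_0$ and $t_0$ have finite order, then
\begin{equation}\label{WSum}
W_i=\sum_{(s,t)\in H}w_i(s,t),\qquad H=\GEN{s_0}\times\GEN{t_0}.
\end{equation}
We apply the construction above with $\mathbf A=\bS^2$ and $F_i=f(w_i)$, and we set
    $$\Delta=\M(F_0)\M(F_3)-\M(F_1)\M(F_2)\in R[[Z]].$$

\begin{lemma}\label{NonZero}
If $K$ is any algebraically closed field, then $\Delta$ does not vanish identically on $\bX(K)$.
\end{lemma}

\begin{proof}
We identify algebraic groups with their $K$-points. Put $\Phi(z)=\M_sf(sz)$, with $s\in\bS$. We have
$f(s)=(1-Z)^r\prod_\xi(1-\xi(s)Z)$, where $\xi$ runs over the roots. Hence $\Phi(1)=(1-Z)^r$. Let $n$ be an element of
the normalizer of $\bS$ representing a Coxeter element. A Coxeter element fixes no non-zero vector, so the endomorphism
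$s\mapsto sns\inv n\inv$ of $\bS$ is surjective. Thus all the elements of $\bS n$ are conjugate to $n$, and similarly for
$n\inv$. Therefore $\Phi(n^{\pm1})=f(n^{\pm1})$, which has degree $\dim\bG>r$. Assume now that $\Delta$ vanishes on
$\bX(K)$.

{\em Case D.} Taking $u=v=1$ gives $\Phi(yx)\Phi(yt_0s_0x)=\Phi(yt_0x)\Phi(ys_0x)$. So $s\mapsto\Phi(ysx)/\Phi(yx)$ is a
homomorphism from $\bS$ to the torsion-free group $1+ZK[[Z]]$. Its coefficients are regular functions and the torsion
points are dense in $\bS$, so this homomorphism is trivial. Hence $\Phi$ is invariant under left multiplication by every
conjugate of $\bS$. These conjugates generate $\bG$, so $\Phi$ is constant. This contradicts $\Phi(1)\ne\Phi(n)$.

{\em Case S.} Only finitely many closed connected subgroups contain $\bS$, because each of them is generated by $\bS$ and
root subgroups \cite[13.20]{Bo}. For each proper one, the elements $v$ which conjugate $\bS$ into it form a proper closed
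subset of $\bG$. So we can choose $v$ such that $\bS$ and $v\bS v\inv$ generate $\bG$. Then $\bS$ and $v\inv\bS v$
generate $\bG$ too.

Put $\Psi(y,x)=\M_{s,t}f(sytx)$. It is unchanged when $x$ or $y$ is multiplied on the left by an element of $\bS$. Take
$u=1$ in $\Delta$, and rename $yv$ and $v\inv x$ as $y$ and $x$. We obtain
    $$\Psi(y,x)\Psi(hy,g'x)=\Psi(hy,x)\Psi(y,g'x)\qquad(x,y\in\bG,\ h\in v\bS v\inv,\ g'\in v\inv\bS v).$$
The function $y\mapsto\Psi(y,g'x)/\Psi(y,x)$ is thus left invariant under $\bS$ and $v\bS v\inv$, and so it is constant.
It follows that $x\mapsto\Psi(y,x)/\Psi(1,x)$ is left invariant under $\bS$ and $v\inv\bS v$, and so it is constant too.
Hence $\Psi(y,x)\Psi(1,1)=\Psi(y,1)\Psi(1,x)$. For $y=n$ and $x=n\inv$ this reads $(1-Z)^{2r}=f(n)f(n\inv)$, and the two
sides have different degrees.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Bounded}]
The scheme $\bX$ is smooth over $\Z$ with geometrically integral fibres. By Lemma~\ref{NonZero}, some coefficient of
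$\Delta$ is non-zero in $R$, and hence it is non-zero modulo almost every prime. Applying the lemma to the remaining
primes, we find one integer $k$ such that $\Delta\not\equiv0\pmod{Z^k}$ in every characteristic.

Finitely many characters of $\bS^2$ occur with $j<k$ in the expansions of $F_0,\dots,F_3$ over $R$. Let $E$ be the set of
their non-trivial components, which are characters of $\bS$. Let $\bU\subseteq\bX$ be the open subscheme given by
    $$\Delta\not\equiv0\pmod{Z^k},\qquad \xi(s_0)^l\ne1\ \mbox{ and }\ \xi(t_0)^l\ne1\quad(\xi\in E,\ 1\le l<k).$$
It is non-empty in every characteristic.

Suppose that $\omega\in\bU(\overline{\F}_p)$ and that $\pi(\omega)$ is a balanced quadruple of $G$. Since $f$ is a class
function, (\ref{WSum}) gives $\prod_HF_0F_3=\prod_HF_1F_2$ at $\omega$. By Lemma~\ref{Mean}, the $|H|$-th powers of
$\M(F_0)\M(F_3)$ and $\M(F_1)\M(F_2)$ at $\omega$ agree modulo $Z^k$. Now $|H|$ is prime to $p$, while the series with
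constant term $1$ form a $p$-group modulo $Z^k$. So $\Delta(\omega)\equiv0\pmod{Z^k}$, a contradiction. Thus no balanced
quadruple belongs to $\pi(\bU)$.

The conjugates of $\bS$ are dense in $\bG$, so $\pi|_{\bU}$ is dominant in every characteristic. By Chevalley's theorem
there is a non-zero $\phi\in\Z[\bG^4]$ vanishing outside $\pi(\bU)$. It remains non-zero modulo almost every $p$, and for
each of the other primes we apply Chevalley's theorem to the fibre. Hence the balanced quadruples of $G$ are zeros of a
non-zero regular function on $\bG^4$ over $\overline{\F}_p$, whose degree is bounded independently of $G$.

Finally, a non-zero regular function of bounded degree on $\bG$ vanishes on a proportion of $G$ which tends to $0$,
uniformly, as $|G|\to\infty$. This follows from the inequality of Larsen and Pink \cite{LP}; see also the
Schwartz--Zippel estimates of \cite{BGGT}, which include the Suzuki and Ree groups. Applying this to one variable at a
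time finishes the proof.
\end{proof}

\section{Classical groups of large rank}\label{SecLarge}

In this section $G$ is a simple classical group over $\F_q$. Its natural module $V$ has dimension $d$ over $\F_Q$, where
$Q=q^2$ for unitary groups and $Q=q$ otherwise. As usual, $q$ is odd if $G$ is orthogonal of odd dimension. Put $r=d-1$
for linear and unitary groups, and $r=\lfloor d/2\rfloor$ otherwise. We assume that $d$ is large. All asymptotic notation
refers to $d\to\infty$ and is uniform in $q$.

\begin{proposition}\label{Large}
The proportion of balanced quadruples tends to $0$ as $d\to\infty$.
\end{proposition}

The {\em support} $\supp(z)$ of $z\in G$ is the codimension of the largest eigenspace, over $\overline{\F}_q$, of a lift
of $z$ to $\GL(V)$. We use four known results.
\begin{enumerate}
\item[(F1)] $G$ has $O(q^r)$ conjugacy classes, and every centralizer has order at least $q^{r-o(d)}$
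\cite[Corollary 1.2 and Theorem 6.15]{FG}.
\item[(F2)] For each $\epsilon>0$ there is $\delta>0$ such that $|C_G(z)|\le|G|^\delta$ implies
$|\chi(z)|\le\chi(1)^\epsilon$ for all $\chi$ \cite[Theorem 1.3]{GLT}. For fixed $\epsilon$ and large $d$, this applies
whenever $|C_G(z)|\le q^{7d}$.
\item[(F3)] There is an absolute constant $\sigma\in(0,1]$ such that $|\chi(z)|\le\chi(1)^{1-\sigma\,\supp(z)/d}$ for all
$z$ and $\chi$ \cite[Section 5]{LT}.
\item[(F4)] For each fixed $t>0$ one has $\sum_{\chi\ne1}\chi(1)^{-t}=o(1)$ \cite[Theorem 1.2]{LS}.
\end{enumerate}

\begin{lemma}\label{Powers}
If $g\in G$, then $|g|\le q^{2d}$, and at most $q^{d/50}$ elements of $\GEN{g}$ have support at most $d/1000$.
\end{lemma}

\begin{proof}
The elements of $\GL(V)$ have order less than $Q^d$. Let $g_sg_u$ be the Jordan decomposition of a lift of $g$, and put
$l=d/1000$. We have $|g_u|\le qd$ and $\supp(g_s^i)\le\supp(g^i)$. So we count the powers $z$ of $g_s$ with
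$\supp(z)\le l$.

Such a $z$ has a unique eigenvalue $\lambda$ of multiplicity greater than $d/2$, and hence $\lambda\in\F_Q$. Fix a
decomposition of $V$ into irreducible $\F_Q\GEN{g_s}$-modules. On a summand of dimension $e$, the algebra $\F_Q[g_s]$
acts as a field with $Q^e$ elements. So $z-\lambda$ is zero or invertible on each summand, and the summands on which it
is non-zero have total dimension at most $l$. Choosing $\lambda$, these summands and the action of $z$ on them, we see
that the number in the statement is at most
    $$qd\cdot Q^{l+1}\sum_{j\le l}\binom dj\le qd\cdot q^{2l+2}\cdot2^{0.012d}\le q^{d/50}.\qedhere$$
\end{proof}

\begin{lemma}\label{Rare}
Let $1\le L\le q^{5d}$, let $\cR=\{z\in G: L\le|C_G(z)|\le q^{7d}\}$ and let $\mu=|\cR|/|G|$. Then
$L\mu\ge q^{-o(d)}\min(L,q^r)$. If $L\le q^{d/4}$, then $\mu=1-o(1)$.
\end{lemma}

\begin{proof}
By (F1), the elements with $|C_G(z)|>q^{7d}$ form a proportion $O(q^{-6d})$ of $G$, and no centralizer has order less
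than $q^{d/4}$. This gives the second assertion. For the first we may assume that $L\ge q^r$. It is then enough to find
$q^{r-o(d)}$ classes whose centralizers have order between $L$ and $Lq^{o(d)}$.

In the linear case write $V=V_0\oplus V_1$. In the other cases write $V=V_0\perp(V_1\oplus V_2)$, where $V_0$ is
non-degenerate and $V_1,V_2$ are totally singular and dual to each other. Put $e=\dim V_0$ and $w=\dim V_1$. We only use
values with $2\le e=O(\sqrt d)$ and $e\equiv d\pmod2$. The group $\SL(V_1)$ embeds in the quasisimple classical group
covering $G$, acting trivially on $V_0$. Fix a Singer subgroup of $\SL(V_1)$, which is cyclic of order $(Q^w-1)/(Q-1)$.
It has $q^{r+o(d)}$ generators. Let $z$ be one of them.

The eigenvalues of $z$ on $V_1$ are distinct and lie outside $\F_Q$, and the same holds on $V_2$. No eigenvalue occurs on
both spaces, since it would have order at most $Q^{w/2}+1$. Let $I$ denote the full isometry group, or $\GL$ in the
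linear case. The centralizer of $z$ in $I(V)$ is then the product of $I(V_0)$ and a cyclic group of order $Q^w-1$.
Passing to $G$ changes the order of a centralizer by a factor $q^{O(1)}$. So the image of $z$ in $G$ has a centralizer of
order
    $$q^{r+\kappa e^2+O(e)},$$
where $\kappa=1$ for linear and unitary groups and $\kappa=\frac12$ otherwise. We can choose $e$ so that this lies
between $L$ and $Lq^{O(\sqrt d)}$.

If two generators have conjugate images in $G$, then their eigenvalues agree up to a scalar in $\F_Q$. This scalar is
$1$, because $1$ is their only eigenvalue in $\F_Q$. So at most $d$ generators map into any one class of $G$.
\end{proof}

Put $\delta_\chi(g)=\chi(\wh g)/(|g|\chi(1))$. This number lies in $[0,1]$, since $\wh g/|g|$ is an idempotent. The next
lemma holds in any finite group.

\begin{lemma}\label{Moments}
Fix $g$. Let $x,y$ be uniform in $G$ and let $h$ be uniform in a conjugacy class, all independent. Put $z_0=1$, $z_1=h$
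and $z_2=g$. For irreducible characters $\chi,\psi$ and $i=0,1,2$, in both Case S and Case D,
    $$\E\left(\chi(W_0)\overline{\psi(W_i)}\right)=
    \begin{cases}N^2\,\delta_\chi(g)\,\delta_\chi(h)\,\overline{\chi(z_i)}/\chi(1)&\mbox{if }\chi=\psi,\\
    0&\mbox{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Let $*$ be the classical involution and let $A,B,A',B'\in\Z G$. By Schur's orthogonality relations, the average of
$\chi(AyBx)\overline{\psi(A'yB'x)}$ over $x$ is $0$ if $\chi\ne\psi$. If $\chi=\psi$ it is
$\chi(AyBB'^*y\inv A'^*)/\chi(1)$. By Schur's lemma, the average of $\chi(PyP'y\inv)$ over $y$ is
$\chi(P)\chi(P')/\chi(1)$, for all $P,P'\in\C G$. So for $\chi=\psi$ the average over $x$ and $y$ is
$\chi(AA'^*)\chi(BB'^*)/\chi(1)^2$.

In Case S take $(A,B)=(\wh g,\wh h)$, and let $(A',B')$ be $(\wh g,\wh h)$, $(\wh gh,\wh h)$ or $(\wh g,\wh hg)$. In Case
D take $A=A'=\wh g\wh h$, $B=1$ and $B'=z_i$. Averaging over the conjugates of $h$, again by Schur's lemma, gives the
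formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Large}]
By (F1), with high probability the centralizers of $g$ and $h$ have order at most $q^{7d}$. We condition on such an
element $g$ and on such a class for $h$. Put $c=\sigma/1000$, $\epsilon=c/4$ and $L=Nq^{d/50}$. By Lemma~\ref{Powers},
$L\le q^{5d}$. Let $\cR$ and $\mu$ be as in Lemma~\ref{Rare}, and define the non-negative integers
    $$X=\sum_{C\subseteq\cR}\varepsilon_C(W_0),\qquad
    Y=\sum_{C\subseteq\cR}\varepsilon_C(W_0)\,\varepsilon_C(W_1+W_2).$$
For a balanced quadruple, $\varepsilon_C(W_0)>0$ implies $\varepsilon_C(W_1+W_2)\ge1$, and so $Y\ge X$. We show that
$X>N\mu/2>Y$ with high probability.

Write the characteristic function of $\cR$ as $\sum_\chi c_\chi\chi$. Then $c_1=\mu$ and
$\sum_{\chi\ne1}|c_\chi|^2=\mu(1-\mu)$. Moreover $|c_\chi|\le\mu\chi(1)^\epsilon$, by (F2). We have $\E X=N\mu$, and
Lemma~\ref{Moments} gives
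    $$\frac{{\rm Var}\,X}{(N\mu)^2}=\mu^{-2}\sum_{\chi\ne1}|c_\chi|^2\,\delta_\chi(g)\,\delta_\chi(h).$$
By Lemma~\ref{Powers} and (F3), $\delta_\chi(g)\le\min(1,q^{d/50}/|g|)+\chi(1)^{-c}$, and similarly for $h$. Therefore
    $$\frac{{\rm Var}\,X}{(N\mu)^2}\le\min\left(1,\frac{q^{d/25}}N\right)\frac{1-\mu}\mu
    +3\sum_{\chi\ne1}\chi(1)^{-c/2}.$$
The second term is $o(1)$ by (F4). The first is $o(1)$ by Lemma~\ref{Rare}: if $L\le q^{d/4}$ then $\mu=1-o(1)$, and
otherwise $N\mu\ge q^{d/4-d/50-o(d)}$. By Chebyshev's inequality, $X>N\mu/2$ with high probability.

Next, (\ref{PA}), Lemma~\ref{Moments}, (F2) and (F4) give
    $$\E Y\le2N^2\sum_{C\subseteq\cR}\frac{|C|^2}{|G|^2}\sum_\chi\chi(1)^{3\epsilon-1}
    \le(2+o(1))\frac{N^2\mu}L=o(N\mu).$$
By Markov's inequality, $Y<N\mu/2$ with high probability.
\end{proof}

\section{Proof of Theorems~\ref{Simple} and \ref{NoPower}}\label{SecProofs}

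We begin with Theorem~\ref{NoPower}. For the symmetric groups we need a form of the Littlewood--Offord inequality for
permutations, obtained by the usual switching argument.

\begin{lemma}\label{LO}
Fix $\delta>0$. Let $C$ be a real $n\times n$ matrix and let $\theta>0$. Let $I,I'$ be disjoint sets of rows and $J,J'$
disjoint sets of columns, all of size at least $\delta n$, such that
    $$|C_{ij}-C_{ij'}-C_{i'j}+C_{i'j'}|\ge\theta\qquad(i\in I,\ i'\in I',\ j\in J,\ j'\in J').$$
If $z$ is uniform in $S_n$, then $|\sum_iC_{i,z(i)}|\ge\theta/2$ with probability $1-O_\delta(n^{-1/2})$.
\end{lemma}

\begin{proof}
Choose $\lceil\delta n\rceil$ disjoint pairs $\{i,i'\}$ with $i\in I$ and $i'\in I'$. Call a pair good if its image under
$z$ meets both $J$ and $J'$. Each pair is good with probability at least $2\delta^2$, and these events have covariances
$O(1/n)$. So there are at least $\delta^3n$ good pairs, with probability $1-O_\delta(1/n)$.

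Now interchange the two values of $z$ on each good pair, independently with probability $\frac12$. This preserves the
distribution of $z$. Given the original $z$, the sum becomes a constant plus $\sum_k\pm a_k$, with one independent sign
for each good pair and with $|a_k|\ge\theta/2$. By Erd\H{o}s \cite{E}, such a sum of $m$ terms lies in a given open
interval of length $\theta$ with probability $O(m^{-1/2})$.
\end{proof}

\begin{proposition}\label{Sym}
Theorem~\ref{NoPower} holds for $S_n$ and $A_n$.
\end{proposition}

\begin{proof}
Since $A_n^4$ has index $16$ in $S_n^4$, it is enough to treat $S_n$. We identify permutations with matrices, acting on
row vectors by $(wz)_j=w_{z(j)}$. The matrix $P_g=\wh g/|g|$ averages a vector over each cycle of $g$. Put $b'=b/|h|$ and
$C=P_gb'(1-g)$. Then $C$ does not depend on $x$, and
\begin{equation}\label{Trace}
\tr(ab)=N\sum_iC_{i,x(i)}.
\end{equation}
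For $z\in S_n$, the $(i,j)$ entry of $P_gzP_h$ is an integer divided by the lengths of the $g$-cycle of $i$ and of the
$h$-cycle of $j$. So in both cases the entries of $C$ have denominators at most $n^5$. A non-zero signed sum of four
entries therefore has absolute value at least $n^{-20}$.

Fix $\epsilon>0$, and write $h=vh_0v\inv$ with $v$ and $h_0$ independent and uniform. There is $\delta\in(0,1)$ such that,
for large $n$ and with probability at least $1-\epsilon$, each of $g$ and $h_0$ has two cycles of length at least
$\delta n$. Indeed, the length of the cycle through a given point is uniformly distributed, and the permutation induced
on the remaining points is again uniform. We work on this event. Let $A,A'$ be two such cycles of $g$, let $B_0,B_0'$ be
two such cycles of $h_0$, and put $B=v(B_0)$ and $B'=v(B_0')$. Since $g$ and $h$ are independent, with high probability
each of
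    $$A\cap h\inv A,\qquad A\cap h\inv A',\qquad B\cap g\inv B,\qquad B\cap g\inv B'$$
has at least $\delta^2n/2$ elements.

Call a vector {\em spread} if it takes two different values, each at $\delta^4n/2$ or more coordinates. Suppose that $w$
is spread and that $D,D'$ are disjoint sets of size at least $\delta n$. If $z$ is uniform and independent of these data,
then with high probability
\begin{equation}\label{Averages}
\mbox{the averages of $wz$ over $D$ and over $D'$ are different.}
\end{equation}
This is Lemma~\ref{LO} for the matrix with entries $(1_D/|D|-1_{D'}/|D'|)_i\,w_j$.

Put $f=1_A/|A|-1_{A'}/|A'|$. The difference between a row of $C$ indexed by $A$ and a row indexed by $A'$ is $fb'(1-g)$.

\begin{quote}
{\em Claim. With high probability, $fb'(1-g)$ is spread.}
\end{quote}

In Case S, the vector $f(1-h)$ is zero on $A\cap h\inv A$ and is a non-zero constant on $A\cap h\inv A'$. So it is
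spread. By (\ref{Averages}) with $z=y$, the vector $fb'=f(1-h)yP_h$ takes different constant values on $B$ and $B'$.
Hence $fb'(1-g)$ is zero on $B\cap g\inv B$ and is a non-zero constant on $B\cap g\inv B'$.

In Case D, apply (\ref{Averages}) to $f$, with $z=v$ and the sets $B_0,B_0'$. It shows that $w=fP_h$ takes different
constant values $c$ and $c'$ on $B$ and $B'$. The $j$-th coordinate of $fb'(1-g)$ is
    $$w_{y(j)}-w_{yh(j)}-w_{yg(j)}+w_{yhg(j)}.$$
With high probability, the four points $j,h(j),g(j),hg(j)$ are distinct for all but $o(n)$ values of $j$. Each of these
quadruples meets at most $16$ others. By Chebyshev's inequality, with high probability $y$ maps at least $\delta^4n/2$ of
them into $B^4$, and at least $\delta^4n/2$ of them into $B'\times B^3$. The corresponding coordinates are $0$ and
$c'-c$. This proves the Claim.

By the Claim, Lemma~\ref{LO} applies to $C$ with $I=A$, $I'=A'$ and $\theta=n^{-20}$. By Erd\H{o}s and Tur\'an \cite{ET},
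$\log|g|=(\frac12+o(1))\log^2n$ with high probability, so we may assume that $N\ge n^{22}$. By (\ref{Trace}),
$|\tr(ab)|\ge4n$ with probability at least $1-\epsilon-o(1)$. Then $ab$ has an eigenvalue of modulus at least $4$, and
$(\alpha,\beta)$ is a free pair by Lemma~\ref{Crit}.
\end{proof}

For $\PSL_2(p)$ we need a Hankel determinant which does not vanish modulo $p$.

\begin{lemma}\label{Hankel}
Let $p$ be a large prime, $s=\lceil p^{1/8}\rceil$ and $c_j=\binom{2j}j^2$. There is $j$ with $1\le j\le3s^2$ such that
$\det(c_{j+i+k})_{0\le i,k\le s}\not\equiv0\pmod p$.
\end{lemma}

\begin{proof}
For $0\le k\le s$ consider the polynomial of degree $2s$
    $$Q_k(X)=\prod_{m=1}^k4(2X+2m-1)^2\prod_{m=k+1}^s(X+m)^2\in\F_p[X].$$
Then $c_{j+k}=c_jQ_k(j)/Q_0(j)$, and $c_j$ and $Q_0(j)$ are non-zero in $\F_p$ for $1\le j\le4s^2$. So the determinant is
a non-zero multiple of $D(j)$, where $D(X)=\det(Q_k(X+i))$.

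The $Q_k$ are linearly independent, because $Q_k(-k)\ne0=Q_{k'}(-k)$ for $k'<k$. Replace them by a basis of their span
formed by monic polynomials of degrees $d_0<\dots<d_s\le2s$. Then replace the rows of the matrix by iterated differences.
The coefficient of $X^{\sum_k(d_k-k)}$ in the new determinant is $\prod_{i<k}(d_k-d_i)$, which is non-zero in $\F_p$.
Hence $D\ne0$. Since $\deg D\le2s(s+1)<3s^2$, the lemma follows.
\end{proof}

\begin{proposition}\label{PSL}
Theorem~\ref{NoPower} holds for $G=\PSL_2(p)$.
\end{proposition}

\begin{proof}
Let $s$ be as in Lemma~\ref{Hankel}. The group $G$ has $O(mp^2)$ semisimple elements of order $m$, and $p^2-1$ has
$p^{o(1)}$ divisors. So with high probability $g$ and $h$ are semisimple of order at least $p^{19/20}$. Assume this, and
assume that $(\alpha,\beta)$ is not a free pair.

The irreducible characters of $G$ have degree at most $p+1$, and absolute value at most $2$ on non-trivial semisimple
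elements. So $\wh g$, and hence $ab$, has rank $O(p^{1/20})$ in every irreducible representation. By Lemma~\ref{Crit},
$\chi(ab)=O(p^{1/20})$. Now (\ref{PA}) gives
    $$\sum_C\frac{|G|}{|C|}\,\varepsilon_C(ab)^2=\sum_\chi|\chi(ab)|^2=O(p^{11/10}).$$
Since $|G|/|C|\ge(p-1)/2$, only $O(p^{1/10})$ of the integers $\varepsilon_C(ab)$ are non-zero.

Let $\psi_j(z)$ be the trace of $z$ on the binary forms of degree $2j$ over $\overline{\F}_p$. For $z\in G$ one has
$\psi_{j+1}(z)+\psi_{j-1}(z)=(\psi_1(z)-1)\psi_j(z)$. So the sequence $\psi_j(ab)=\sum_C\varepsilon_C(ab)\psi_j(C)$
satisfies a linear recurrence of order at most $s$. Therefore
\begin{equation}\label{Vanish}
\det\left(\psi_{j+i+k}(ab)\right)_{0\le i,k\le s}=0\qquad\mbox{for all }j\ge1.
\end{equation}
We show that this has probability $o(1)$.

Lift the four elements to $\SL_2(p)$, and write $g=u\,{\rm diag}(\sigma,\sigma\inv)u\inv$ and
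$h=v\,{\rm diag}(\tau,\tau\inv)v\inv$. After conditioning on the types of the tori containing $g$ and $h$, we may take
$u$ and $v$ uniform in fixed cosets of $\SL_2(p)$ in $\SL_2(\overline{\F}_p)$. Each of $\sigma$ and $\tau$ is then uniform
among the $(p-1)$-th, or the $(p+1)$-th, roots of unity other than $\pm1$.

For $j<|g|$, the element $u\inv\wh gu/|g|$ acts on the forms of degree $2j$ as the projection on the line spanned by
$X^jY^j$. The diagonal coefficient of $z\in\SL_2$ at this monomial is
    $$\ell_j(z)=\sum_{i=0}^j\binom ji^2(1+\nu(z))^{j-i}\nu(z)^i,\qquad\nu(z)=z_{12}z_{21}.$$
The coefficient of $\nu(z)^j$ here is $\binom{2j}j$. Extend $\ell_j$ linearly to the group ring. For $j<\min(|g|,|h|)$ we
obtain $\psi_j(ab)=N\Theta_j$, where $p\nmid N$ and
    $$\Theta_j=\begin{cases}\ell_j\left(u\inv(1-h)yv\right)\,\ell_j\left(v\inv(1-g)xu\right)&\mbox{in Case S},\\
    \ell_j(u\inv v)\,\ell_j\left(v\inv y(1-h)(1-g)xu\right)&\mbox{in Case D}.\end{cases}$$

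Regard $u,v,x,y\in\SL_2$ and $\sigma,\tau$ as variables. Then $\Theta_j$ is a Laurent polynomial in $\sigma$ and $\tau$,
of degree at most $2j$ in each. For $j\ge1$ the coefficient of $(\sigma\tau)^{2j}$ is
    $$\kappa^j\binom{2j}j^2\ \mbox{ in Case S},\qquad\kappa^j\binom{2j}j\ell_j(u\inv v)\ \mbox{ in Case D}.$$
Here $\kappa$ is the coefficient of $(\sigma\tau)^2$ in $\nu(u\inv hyv)\nu(v\inv gxu)$ or in $\nu(v\inv yhgxu)$,
respectively. It is obtained by replacing both diagonal matrices by ${\rm diag}(1,0)$, and it is a non-zero function of
$u,v,x,y$.

Take $j$ from Lemma~\ref{Hankel} and let $H=\det(\Theta_{j+i+k})_{0\le i,k\le s}$. In each term of this determinant the
indices add up to $m=(s+1)(j+s)$. In Case S, the coefficient of $(\sigma\tau)^{2m}$ in $H$ is $\kappa^m\det(c_{j+i+k})$.
In Case D it is $\kappa^m$ times a polynomial in $\nu(u\inv v)$ with leading coefficient $\det(c_{j+i+k})$. So $H$ is a
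non-zero regular function, and its degree is $O(s^3)$. By the Schwartz--Zippel bound, applied to one variable at a time,
$H$ vanishes at our random point with probability $O(s^3/p)=o(1)$. All the indices in $H$ are at most $4s^2<p^{19/20}$,
so (\ref{Vanish}) forces $H$ to vanish. This finishes the proof.
\end{proof}

Propositions~\ref{Sym} and \ref{PSL} prove Theorem~\ref{NoPower}.

\medskip
{\em Now we prove Theorem~\ref{Simple}.} If it is false, then there are simple groups of unbounded order for which the
probability of failure is bounded away from $0$. By the classification of the finite simple groups, we may pass to a
subsequence of one of three kinds: alternating groups, groups of Lie type with a fixed root system, or classical groups
with $d\to\infty$. The first kind is excluded by Proposition~\ref{Sym}. The other two are excluded by
Lemma~\ref{Balanced} together with Propositions~\ref{Bounded} and \ref{Large}. This proves Theorem~\ref{Simple}.

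\begin{corollary}\label{Quotient}
For every $\epsilon>0$ there is $n$ with the following property. If a finite group $G$ has a non-abelian simple quotient
of order greater than $n$, then $(\alpha,\beta^3)$ is a free pair with probability at least $1-\epsilon$. This applies to
every non-trivial finite group with no non-trivial complex representation of degree at most $n$.
\end{corollary}

\begin{proof}
An epimorphism $G\to\overline G$ maps uniform elements to uniform elements. It maps $\beta_{x,g}$ to
$\beta_{\bar x,\bar g}^{\,|g|/|\bar g|}$, and similarly for $\gamma_{x,g}$. A pair whose image is free is itself free, so
Theorem~\ref{Simple} applies. For the last assertion, every simple quotient of such a group is non-abelian and has order
greater than $n$.
\end{proof}

\section{Examples and questions}\label{SecEx}

Theorem~\ref{Simple} does not extend to all finite groups, even to those in which almost all bicyclic units are
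non-trivial.

\begin{example}\label{Affine}
Let $q=2^p$, with $p$ prime, and let $G=\F_q\rtimes\F_q^*$. With probability tending to $1$ as $p\to\infty$, the units
$\alpha$ and $\beta$ are non-trivial and $\GEN{\alpha,\beta}$ is nilpotent. In Case S this group is abelian.
\end{example}

\begin{proof}
Every prime divisor of $q-1$ exceeds $p$, so there are at most $p/\log_2p$ of them. Thus $\varphi(q-1)/(q-1)\to1$. Hence,
with high probability, $\GEN{g}$ and $\GEN{h}$ are the full stabilizers of some points $P$ and $P'$ of the affine line.
These subgroups are self-normalizing of index $q$, so $\alpha$ and $\beta$ are non-trivial with high probability.

The action of $G$ is sharply $2$-transitive. So if $z(P)\ne P'$, then $\wh hz\wh g$ is the sum of all the elements which
do not map $P$ to $P'$, and it does not depend on $z$. It follows that $\wh h(1-g)x\wh g$ and $\wh hy(1-h)(1-g)x\wh g$
vanish with probability $1-O(1/q)$. Hence $ba=0$ in both cases. In Case S, also $ab=0$ by symmetry.
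\end{proof}

The next example shows why the non-nilpotency of $ab$ is not enough, by our method, to remove the exponent in
Theorem~\ref{Simple}.

\begin{example}
Let $G=\F_p\rtimes\F_p^*$, with $p$ an odd prime. There are bicyclic units $1+a$ and $1+b$ of the same type such that
$ab$ is not nilpotent and all its non-zero eigenvalues have modulus $p^{4/(p-1)}$. This tends to $1$ as $p\to\infty$.
\end{example}

\begin{proof}
Let $t$ be the translation by $1$. Let $g$ and $m$ be the multiplications by $-1$ and by a primitive root. In Case S take
$h=tgt\inv$, $x=tm$ and $y=t$. With $k=2-t^2-t^{-2}$ one finds $\wh g\,b\,(1-g)x\,\wh g=-k^2m\,\wh g$. The linear
characters vanish on $ab$, and $G$ has only one other irreducible representation. So the non-zero eigenvalues of $ab$ are
those of $-k^2m$ on the fixed space of $g$ in that representation. On this space $(k^2m)^{(p-1)/2}$ is the scalar
$\prod_{j=1}^{(p-1)/2}(2-\zeta^j-\zeta^{-j})^2=p^2$, where $\zeta$ is a primitive $p$-th root of unity.
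\end{proof}

\begin{question}
Does the conclusion of Theorem~\ref{NoPower} hold for all the non-abelian finite simple groups?
\end{question}

By Theorem~\ref{Cube} and the example in $\Z S_4$ given in \cite{GR}, the best uniform exponent for bicyclic units is $2$
or $3$. The second part of \cite[Question 5.4]{GR}, which asks whether it is $2$ for units of the same type, remains
open.

\end{document}
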